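\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Lattice Theta Functions and a Log-Convexity Problem]
{Lattice Theta Functions, Periodic Gaussians \\ and the Log-Convexity of the Gaussian Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that for every Euclidean lattice $L$ the Gaussian mass
$\rho_s(L)=\sum_{v\in L}e^{-\pi|v|^2/s^2}$ is a strictly log-convex function of $\log s$. In particular,
\[
\rho_{\sqrt{ab}}(L)^2<\rho_a(L)\,\rho_b(L),\qquad 0<a<b.
\]
Regev and Stephens-Davidowitz obtained log-convexity up to a factor exponential in the dimension, and we remove that factor completely. The proof rests on an identity that writes the second derivative as a sum of three non-negative integrals over a flat torus. We then show that
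\[
\sum_{v\in L}\exp\left(-\|v\|_p^p/s^p\right)
\]
is log-convex in $\log s$ for all lattices if and only if $p\le 2$. Finally, with the help of Siegel's mean value theorem, we determine all limits of the functions $\sigma\mapsto n^{-1}\log\rho_{e^\sigma}(L)$, where $n$ is the rank of $L$. They are exactly the non-negative convex functions with slopes in $[0,1]$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a lattice of full rank in $\R^n$, $n\ge1$, with covolume $\det L$ and dual lattice $L^*$. Its theta function is
\begin{equation}
\Theta_L(t):=\sum_{v\in L}e^{-\pi t|v|^2},\quad t>0,
\label{eq:theta}
\end{equation}
and the Poisson summation formula gives
\begin{equation}
\Theta_L(t)=\frac{t^{-n/2}}{\det L}\,\Theta_{L^*}(1/t).
\label{eq:poisson}
\end{equation}
Two other normalizations are in common use. One is the Gaussian mass
\begin{equation}
\rho_s(L):=\Theta_L(s^{-2}),
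\label{eq:rho}
\end{equation}
and the other is
\begin{equation}
h_L(\sigma):=\log\rho_{e^\sigma}(L),\quad\sigma\in\R,
\label{eq:h}
\end{equation}
which is the invariant $h^0_\theta$ of the lattice $e^{-\sigma}L$, studied at length by Bost \cite{Bost}. In this notation \eqref{eq:poisson} becomes the Riemann--Roch formula
\begin{equation}
h_L(\sigma)-h_{L^*}(-\sigma)=n\sigma-\log\det L.
\label{eq:RR}
\end{equation}

The function $h_L$ is positive and increasing, and by \eqref{eq:RR} its slope tends to $0$ at $-\infty$ and to $n$ at $+\infty$. Is it convex? The question arises in the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS2}, where bounds on $\rho_s(L)$ for small and large $s$ have to be interpolated. For that purpose they proved an approximate log-convexity of $\rho_{e^\sigma}(L)$, with an error factor exponential in $n$ (\cite{RS2}, Theorem 5.5). For $L=\Z$ the exact statement is a theorem of Faulhuber and Steinerberger \cite{FS}, and this covers the lattices with an orthogonal basis. To our knowledge the general case has remained open.

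H\"older's inequality shows that $\log\Theta_L(t)$ is convex in $t$, and it does so for any set of vectors in place of $L$. Convexity in $\log t$ is a stronger property, and it depends on the group structure. For instance, the theta function of the symmetric periodic set $\{-1,0,1\}+R\Z$ tends to $1+2e^{-\pi t}$ as $R\to\infty$. The logarithm of this limit is bounded and non-constant, so convexity in $\log t$ fails for large $R$. For lattices we shall prove

\begin{theorem}\label{t1}
For every lattice $L$ and every $\sigma\in\R$ we have $h_L''(\sigma)>0$. Consequently, if $0<a<b$ and $0<\tau<1$, then
\begin{equation}
\rho_{a^{1-\tau}b^{\tau}}(L)<\rho_a(L)^{1-\tau}\rho_b(L)^{\tau}.
\label{eq:main}
\end{equation}
\end{theorem}

This has a probabilistic form. Let $X$ be the discrete Gaussian vector that takes the value $v\in L$ with probability $e^{-\pi t|v|^2}/\Theta_L(t)$, and put $Y:=\pi t|X|^2$. Termwise differentiation gives, for $t=e^{-2\sigma}$,
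\begin{equation}
h_L'(\sigma)=2\,\E Y,\qquad h_L''(\sigma)=4\,(\Var Y-\E Y).
\label{eq:der}
\end{equation}
Thus Theorem \ref{t1} says that
\begin{equation}
\Var Y>\E Y.
\label{eq:var}
\end{equation}
The constant is optimal, since both sides tend to $n/2$ as $t\to0$. For comparison, let $A:=2\pi t\,\E[XX^T]$, a matrix with eigenvalues in $(0,1)$. The fourth moment inequality of \cite{RS1} gives $\Var Y\ge\frac12\tr A^2$, whereas \eqref{eq:var} reads $\Var Y>\frac12\tr A$.

We record three consequences.

\begin{cor}\label{c1}
For every lattice $L$ the function $t^{n/2}\Theta_L(t)\Theta_{L^*}(t)$ is strictly decreasing on $(0,1]$ and strictly increasing on $[1,\infty)$. If $L$ is isometric to $L^*$, in particular if $L$ is integral and unimodular, the same is true of $t^{n/4}\Theta_L(t)$.
\end{cor}

\begin{cor}\label{c2}
For every lattice $L$ there is a unique positive measure $\nu_L$ on $\R$ such that
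\[
h_L(\sigma)=\int_{\R}(\sigma-a)_+\,d\nu_L(a),
\]
where $x_+:=\max(x,0)$. Its total mass is $n$ and its first moment is $\log\det L$. The measure $\nu_{L^*}$ is the image of $\nu_L$ under $a\mapsto-a$, and $\nu_{L\oplus M}=\nu_L+\nu_M$ for orthogonal sums.
\end{cor}

\begin{cor}\label{c3}
For every lattice $L$ the growth rate
\[
S_L(r):=\lim_{m\to\infty}\frac1m\log\left|\left\{v\in L^{\oplus m}:|v|^2\le mr^2\right\}\right|,\quad r>0,
\]
is a strictly convex function of $\log r$.
\end{cor}

Belfiore and Sol\'e \cite{BS} conjectured that $\Theta_L(t)/\Theta_{\Z}(t)^n$ is smallest at $t=1$ when $L$ is integral and unimodular. Their conjecture implies that $t^{n/4}\Theta_L(t)$ is smallest at $t=1$, and Corollary \ref{c1} establishes this consequence unconditionally. We do not prove the conjecture itself, nor the conjecture of \cite{RS2} that $\Z^n$ has the largest Gaussian mass among stable lattices. Corollary \ref{c2} is an arithmetic counterpart of the formula $h^0(E(k))=\sum_i(k+a_i+1)_+$ for a vector bundle $E=\bigoplus_i\mathcal O(a_i)$ on the projective line.

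The Euclidean norm turns out to be the end point of the range in which Theorem \ref{t1} holds. For $p>0$ write $\|v\|_p^p=\sum_i|v_i|^p$ and
\begin{equation}
\rho^{(p)}_s(L):=\sum_{v\in L}\exp\left(-\|v\|_p^p/s^p\right).
\label{eq:rhop}
\end{equation}

\begin{theorem}\label{t2}
If $0<p\le2$, then $\log\rho^{(p)}_{e^\sigma}(L)$ is strictly convex in $\sigma$ for every lattice $L$. If $p>2$, then for $L=\Z^n$ it is not convex.
\end{theorem}

Moreover, in large dimension convexity is the only restriction on the shape of $h_L$ beyond the elementary ones.

\begin{theorem}\label{t3}
Let $\varphi:\R\to\R$. There are lattices $L_k\subset\R^{n_k}$ with $h_{L_k}/n_k\to\varphi$ pointwise if and only if $\varphi$ is non-negative and convex, with all slopes in $[0,1]$.
\end{theorem}

Theorem \ref{t1} may be viewed as a lattice companion, with the sign reversed, of the (B)-theorem of Cordero-Erausquant, Fradelizi and Maurey \cite{CFM}. That theorem asserts that the Gaussian measure of $e^\sigma K$ is log-concave in $\sigma$ for a symmetric convex body $K$. From its proof we borrow the idea of applying a Poincar\'e inequality to the partial derivatives of an even function.

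Section 2 expresses $h_L''$ through integrals over a torus. Section 3 shows that these integrals are non-negative, which gives Theorem \ref{t1} and its corollaries. Theorems \ref{t2} and \ref{t3} are proved in Sections 4 and 5.

\section{A periodic Gaussian and associated identities for the moments of a lattice}

Since $h_{e^aL}(\sigma)=h_L(\sigma-a)$, it is enough to study $h_L''(0)$ for every $L$. So let $t=1$ and $Y=\pi|X|^2$. We put
\[
\Lambda:=2\sqrt{\pi}\,L^*,\qquad T:=\R^n/\Lambda,
\]
and define a smooth positive function on $T$ by
\begin{equation}
\psi(x):=\sum_{w\in\Lambda}e^{-|x-w|^2/2}.
\label{eq:psi}
\end{equation}
The dual of $\Lambda$ is $L/(2\sqrt\pi)$, and so Poisson summation gives
\begin{equation}
\psi(x)=\frac{(2\pi)^{n/2}}{\det\Lambda}\sum_{v\in L}e^{-\pi|v|^2/2}\,e^{i\sqrt\pi\langle v,x\rangle}.
\label{eq:fourier}
\end{equation}
Let $\mu$ be the probability measure on $T$ with density proportional to $\psi^2$. We write $\E_\mu$ and $\Var_\mu$ for the mean and variance with respect to $\mu$.

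The term of \eqref{eq:fourier} indexed by $v$ is an eigenfunction of $-\Delta$ with eigenvalue $\pi|v|^2$, and the square of its coefficient is proportional to the probability that $X=v$. Hence Parseval's identity yields
\begin{equation}
\E Y=\E_\mu\frac{|\nabla\psi|^2}{\psi^2}=-\E_\mu\frac{\Delta\psi}{\psi},
\qquad
\E Y^2=\E_\mu\left(\frac{\Delta\psi}{\psi}\right)^2.
\label{eq:parseval}
\end{equation}
Put $u:=\log\psi$, denote its partial derivatives by subscripts, and let
\[
g:=\nabla u=(u_i),\qquad H:=\nabla^2u=(u_{ij}).
\]
We shall need the three numbers
\begin{equation}
P:=\E_\mu|g|^2,\qquad Q:=\E_\mu\sum_{i,j}u_{ij}^2,\qquad R:=\E_\mu\langle Hg,g\rangle.
\label{eq:PQR}
\end{equation}
As $\Delta\psi/\psi=\Delta u+|g|^2$, we may rewrite \eqref{eq:parseval} as
\begin{equation}
\E Y=P,\qquad \Var Y=\Var_\mu\left(\Delta u+|g|^2\right).
\label{eq:moments}
\end{equation}

\begin{lemma}\label{l1}
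With $I$ the identity matrix,
\begin{equation}
h_L''(0)=\Var_\mu(\Delta u)+3\,(Q-2P)+2\,\E_\mu\langle(I+H)g,g\rangle.
\label{eq:identity}
\end{equation}
\end{lemma}

The proof is an integration by parts of the kind that underlies the Bochner formula for a weighted Laplacian \cite{BE}. For any smooth $f$ on $T$ the integral of $\partial_j(f\psi^2)$ over $T$ vanishes, that is,
\begin{equation}
\E_\mu[\partial_jf]=-2\,\E_\mu[fu_j].
\label{eq:parts}
\end{equation}
Let
\[
B:=\Delta u+2|g|^2.
\]
Replacing $f$ by $fu_j$ in \eqref{eq:parts} and summing over $j$, we find that
\begin{equation}
\E_\mu[fB]=-\E_\mu\langle\nabla f,g\rangle.
\label{eq:B}
\end{equation}
The choices $f=1$ and $f=|g|^2$ give
\begin{equation}
\E_\mu B=0,\qquad \E_\mu\left[|g|^2B\right]=-2R.
\label{eq:B1}
\end{equation}
Next, \eqref{eq:parts} with $f=u_{ij}u_i$ reads
\[
\E_\mu\left[u_{ijj}u_i+u_{ij}^2\right]=-2\,\E_\mu[u_{ij}u_iu_j].
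\]
We sum over $i$ and $j$ and compare with \eqref{eq:B} for $f=\Delta u$. The result is
\begin{equation}
\E_\mu[(\Delta u)B]=-\sum_{i,j}\E_\mu[u_{ijj}u_i]=Q+2R.
\label{eq:B2}
\end{equation}
From \eqref{eq:B1} and \eqref{eq:B2} we obtain
\begin{equation}
\E_\mu B^2=Q-2R.
\label{eq:B3}
\end{equation}
Now $2(\Delta u+|g|^2)=\Delta u+B$, and $B$ has mean zero. Therefore \eqref{eq:moments}, \eqref{eq:B2} and \eqref{eq:B3} give
\[
4\Var Y=\Var_\mu(\Delta u)+2(Q+2R)+(Q-2R)=\Var_\mu(\Delta u)+3Q+2R.
\]
Subtracting $4\,\E Y=4P$ and using \eqref{eq:der}, we get
\[
h_L''(0)=\Var_\mu(\Delta u)+3(Q-2P)+2(P+R),
\]
which is \eqref{eq:identity}.

\section{Half-lattice points and the positivity of $h_L''$}

The first term on the right of \eqref{eq:identity} is a variance, and so it is non-negative. We treat the other two in turn.

\begin{lemma}\label{l2}
$\E_\mu\langle(I+H)g,g\rangle>0$.
\end{lemma}

Indeed, \eqref{eq:psi} shows that
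\[
u(x)+\frac{|x|^2}{2}=\log\sum_{w\in\Lambda}e^{\langle x,w\rangle-|w|^2/2}.
\]
Hence $I+H(x)$ is the covariance matrix of the distribution on $\Lambda$ that gives $w$ the probability $e^{-|x-w|^2/2}/\psi(x)$. Every point of $\Lambda$ has positive probability, so this matrix is positive definite for all $x$. Also $g$ does not vanish identically, because $P=\E Y>0$. The lemma follows.

\begin{lemma}\label{l3}
$Q\ge2P$.
\end{lemma}

To see this we write $\mu$ as a weighted average of Gaussian measures centered at the points of $\frac12\Lambda$. Let $f$ be a continuous $\Lambda$-periodic function. We unfold one factor $\psi$ in the integral over $T$ and expand the other. Since
\[
\frac{|x|^2}{2}+\frac{|x-w|^2}{2}=\left|x-\frac w2\right|^2+\frac{|w|^2}{4},
\]
this gives
\begin{equation}
\begin{split}
\int_Tf\psi^2\,dx&=\int_{\R^n}f(x)\,e^{-|x|^2/2}\,\psi(x)\,dx\\
&=\sum_{w\in\Lambda}e^{-|w|^2/4}\int_{\R^n}f\left(\frac w2+y\right)e^{-|y|^2}\,dy.
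\end{split}
\label{eq:unfold}
\end{equation}
The function $u$ is even and $\Lambda$-periodic. Consequently, for every $w\in\Lambda$,
\[
u\left(\frac w2+y\right)=u\left(-\frac w2-y\right)=u\left(\frac w2-y\right).
\]
Thus each function $y\mapsto u_i(\frac w2+y)$ is odd.

We now use the classical Gaussian Poincar\'e inequality: if $F$ is smooth and bounded with bounded gradient, and $\int_{\R^n} F(y)e^{-|y|^2}dy=0$, then
\begin{equation}
\int_{\R^n}|\nabla F|^2e^{-|y|^2}\,dy\ge2\int_{\R^n}F^2e^{-|y|^2}\,dy.
\label{eq:poincare}
\end{equation}
The function $F(y)=u_i(\frac w2+y)$ is smooth, periodic and odd, so it meets these conditions. Summing \eqref{eq:poincare} over $i$, we get
\[
\int_{\R^n}\sum_{i,j}u_{ij}\left(\frac w2+y\right)^2e^{-|y|^2}\,dy
\ge2\int_{\R^n}\left|g\left(\frac w2+y\right)\right|^2e^{-|y|^2}\,dy.
\]
We multiply by $e^{-|w|^2/4}$ and sum over $w\in\Lambda$. By \eqref{eq:unfold} the outcome is $Q\ge2P$.

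Lemmas \ref{l1}, \ref{l2} and \ref{l3} show that $h_L''(0)>0$ for every lattice $L$. Rescaling $L$, we obtain $h_L''(\sigma)>0$ for all $\sigma$, and Theorem \ref{t1} is proved.

We turn to the corollaries. By \eqref{eq:poisson},
\[
t^{n/2}\,\Theta_L(t)\,\Theta_{L^*}(t)=(\det L)\,\Theta_L(t)\,\Theta_L(1/t).
\]
The logarithm of the right side is an even and strictly convex function of $\log t$. This proves the first assertion of Corollary \ref{c1}. The second follows on taking square roots.

For Corollary \ref{c2} we take $d\nu_L(a):=h_L''(a)\,da$. Differentiating the required formula twice shows that no other choice is possible, and the measure is positive by Theorem \ref{t1}. As $\sigma\to-\infty$, the function $h_L$ and its derivatives tend to zero faster than any exponential, so two integrations give the stated representation. As $\sigma\to+\infty$, formula \eqref{eq:RR} shows that $h_L''$ decays equally fast and that
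\[
h_L(\sigma)=n\sigma-\log\det L+o(1).
\]
This determines the mass and the first moment. The last two assertions follow from $h_{L^*}''(-\sigma)=h_L''(\sigma)$ and $h_{L\oplus M}=h_L+h_M$.

For Corollary \ref{c3} we first recall the standard evaluation of $S_L$ (see \cite{MO}, \cite{Bost}). As $t$ increases from $0$ to $\infty$, the mean $\E|X|^2$ decreases from $\infty$ to $0$, with derivative $-\pi\Var|X|^2<0$. Hence the equation $\E|X|^2=r^2$ defines a smooth, strictly decreasing function $t=t(r)$. Let $V\in L^{\oplus m}$ consist of $m$ independent copies of $X$ with this parameter. Each $v$ with $|v|^2\le mr^2$ occurs with probability at least $e^{-\pi tmr^2}\Theta_L(t)^{-m}$, which bounds the number of such $v$ from above. On the other hand, by the central limit theorem the event
\[
mr^2-\sqrt m\le|V|^2\le mr^2
\]
has probability bounded away from zero for large $m$. Each of its points occurs with probability at most $e^{-\pi t(mr^2-\sqrt m)}\Theta_L(t)^{-m}$, which gives a matching lower bound. Therefore the limit exists, and
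\begin{equation}
S_L(r)=\pi tr^2+\log\Theta_L(t),\qquad t=t(r).
\label{eq:S}
\end{equation}
The partial derivative of the right side with respect to $t$ vanishes at $t=t(r)$. So, by \eqref{eq:der},
\[
\frac{dS_L}{d\log r}=2\pi t(r)r^2=h_L'\left(-\tfrac12\log t(r)\right).
\]
By Theorem \ref{t1} this is strictly increasing in $r$, as required.

\section{Theta functions for the $\ell_p$ norms}

Here we prove Theorem \ref{t2}. For $p\le2$ we use Gaussian mixtures, the device by which Eskenazis, Nayar and Tkocz \cite{ENT} extended the (B)-theorem to other measures.

Let $0<p\le2$. The function $z\mapsto\exp(-z^{p/2})$ is completely monotone on $(0,\infty)$, equals $1$ at $0$ and vanishes at infinity. By Bernstein's theorem there is a probability measure $\omega$ on $(0,\infty)$ such that
\begin{equation}
e^{-|x|^p}=\int_0^\infty e^{-\pi\lambda x^2}\,d\omega(\lambda),\quad x\in\R.
\label{eq:bernstein}
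\end{equation}
For $\lambda\in(0,\infty)^n$ let $L_\lambda$ be the image of $L$ under the diagonal matrix with entries $\sqrt{\lambda_1},\ldots,\sqrt{\lambda_n}$. We apply \eqref{eq:bernstein} to each coordinate of $v/s$ and sum over $v\in L$, to get
\begin{equation}
\rho_s^{(p)}(L)=\int\rho_s(L_\lambda)\,d\omega^{\otimes n}(\lambda).
\label{eq:mixture}
\end{equation}
Let $0<a<b$ and $0<\tau<1$. Using \eqref{eq:main} for each lattice $L_\lambda$, and then H\"older's inequality, we obtain
\[
\begin{split}
\rho^{(p)}_{a^{1-\tau}b^\tau}(L)
&<\int\rho_a(L_\lambda)^{1-\tau}\rho_b(L_\lambda)^\tau\,d\omega^{\otimes n}(\lambda)\\
&\le\rho^{(p)}_a(L)^{1-\tau}\rho^{(p)}_b(L)^\tau.
\end{split}
\]
This is the first half of the theorem.

Now let $p>2$. Since $\rho_s^{(p)}(\Z^n)=\rho_s^{(p)}(\Z)^n$, we may assume that $n=1$. Put
\[
f(x):=e^{-|x|^p},\qquad \hat f(\xi):=\int_{\R}f(x)e^{-2\pi ix\xi}\,dx.
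\]
The function $f$ is twice continuously differentiable, and $f''(0)=0$. Moreover, $f''$ is absolutely continuous, and $f'''$ is $O(|x|^{p-3})$ near the origin and rapidly decreasing at infinity. Hence $f'''\in L^q(\R)$ for some $q\in(1,2]$. By the Hausdorff--Young inequality $\xi^3\hat f(\xi)\in L^{q/(q-1)}(\R)$, and then H\"older's inequality on $|\xi|\ge1$ shows that $\xi^2\hat f(\xi)$ is integrable. Since $\hat f$ is real and even, Fourier inversion gives
\begin{equation}
\int_0^\infty\xi^2\hat f(\xi)\,d\xi=-\frac{f''(0)}{8\pi^2}=0.
\label{eq:zero}
\end{equation}
As $\hat f(\xi)=O(\xi^{-2})$, Poisson summation applies and yields
\begin{equation}
\frac{\rho^{(p)}_s(\Z)}{s}=\hat f(0)+2G(s),\qquad G(s):=\sum_{m\ge1}\hat f(ms).
\label{eq:G}
\end{equation}
Here $G$ is continuous on $(0,\infty)$ and tends to $0$ as $s\to\infty$.

Suppose that $\log\rho^{(p)}_{e^\sigma}(\Z)$ were convex. Then $\log\rho^{(p)}_{e^\sigma}(\Z)-\sigma$ would be a convex function with the finite limit $\log\hat f(0)$ at $+\infty$. Such a function is non-increasing, so $G\ge0$. On the other hand, by Fubini's theorem and \eqref{eq:zero},
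\[
\int_0^\infty s^2G(s)\,ds=\sum_{m\ge1}\frac1{m^3}\int_0^\infty\xi^2\hat f(\xi)\,d\xi=0.
\]
Thus $G$ vanishes identically, and $\rho_s^{(p)}(\Z)=s\hat f(0)$ for all $s>0$. This is false for small $s$, because $\rho_s^{(p)}(\Z)\ge1$. Theorem \ref{t2} is proved.

\section{Siegel's average and the limiting shapes of theta functions}

It remains to prove Theorem \ref{t3}. The function $h_L/n$ is non-negative and increasing, and it is convex by Theorem \ref{t1}. By \eqref{eq:RR}, the function $h_L(\sigma)/n-\sigma$ is decreasing. The weak forms of these four properties are preserved under pointwise limits, so the conditions on $\varphi$ are necessary.

For the converse, let $\mathcal C$ be the closure of the set of all functions $h_L/n$, in all dimensions, for the topology of uniform convergence on compact intervals. This topology is metrizable, so it is enough to show that $\varphi\in\mathcal C$.

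Siegel's mean value theorem \cite{Sie} states that, for $n\ge2$ and a non-negative integrable function $f$ on $\R^n$, the average of $\sum_{v\in L\setminus\{0\}}f(v)$ over the lattices of covolume $1$ equals $\int_{\R^n} f$. The average is taken with respect to the $\mathrm{SL}_n(\R)$-invariant probability measure. With $f(x)=e^{-\pi|x|^2}$ we see that there is a lattice $M_n\subset\R^n$ of covolume $1$ such that $\rho_1(M_n)\le2$. By \eqref{eq:poisson} we also have $\rho_1(M_n^*)\le2$. We use the monotonicity of $h_{M_n}$ for $\sigma\le0$, and \eqref{eq:RR} together with the monotonicity of $h_{M_n^*}$ for $\sigma\ge0$. This gives
\begin{equation}
0\le h_{M_n}(\sigma)-n\sigma_+\le\log2,\quad\sigma\in\R.
\label{eq:sharp}
\end{equation}

Let $a_1,\ldots,a_r$ be real numbers, let $k_1,\ldots,k_r$ be positive integers with sum $k$, and let $m\ge2$. The orthogonal sum
\[
L:=e^{a_1}M_{mk_1}\oplus\cdots\oplus e^{a_r}M_{mk_r}
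\]
has rank $mk$, and \eqref{eq:sharp} shows that
\[
0\le\frac{h_L(\sigma)}{mk}-\sum_{i=1}^r\frac{k_i}{k}(\sigma-a_i)_+\le\frac{r\log2}{mk}.
\]
We let $m\to\infty$ and then approximate real weights by rational ones. It follows that $\mathcal C$ contains every function of the form
\begin{equation}
\sum_{i=1}^r\lambda_i(\sigma-a_i)_+,\qquad\lambda_i\ge0,\quad\sum_{i=1}^r\lambda_i=1.
\label{eq:hinge}
\end{equation}

Finally, let $\varphi$ be non-negative and convex, with slopes in $[0,1]$, and fix $N>0$. On $[-N,N]$ the function $\varphi$ is a uniform limit of its piecewise linear interpolants. Each interpolant can be written there as
\begin{equation}
c+\lambda_0(\sigma+N)+\sum_{i=1}^r\lambda_i(\sigma-a_i)_+,
\qquad c\ge0,\quad\lambda_i\ge0,\quad\sum_{i=0}^r\lambda_i\le1.
\label{eq:interp}
\end{equation}
After an arbitrarily small change of the weights we may assume that $\lambda_0>0$. On $[-N,N]$ we then have
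\[
c+\lambda_0(\sigma+N)=\lambda_0\left(\sigma+N+\frac{c}{\lambda_0}\right)_+.
\]
Any missing weight can be given to $(\sigma-N)_+$, which vanishes on this interval. So \eqref{eq:interp} agrees on $[-N,N]$ with a function of the form \eqref{eq:hinge}. Since $N$ is arbitrary, $\varphi\in\mathcal C$, and Theorem \ref{t3} is proved.

\begin{thebibliography}{99}

\bibitem{BE}
D.~Bakry and M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. \textbf{1123}, Springer, 1985, 177--206.

\bibitem{BS}
J.-C.~Belfiore and P.~Sol\'e, \emph{Unimodular lattices for the Gaussian wiretap channel}, Proc. IEEE Information Theory Workshop, Dublin, 2010.

\bibitem{Bost}
J.-B.~Bost, \emph{Theta Invariants of Euclidean Lattices and Infinite-Dimensional Hermitian Vector Bundles over Arithmetic Curves}, Progress in Mathematics \textbf{334}, Birkh\"auser, 2020.

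\bibitem{CFM}
D.~Cordero-Erausquant, M.~Fradelizi and B.~Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. \textbf{214} (2004), 410--427.

\bibitem{ENT}
A.~Eskenazis, P.~Nayar and T.~Tkocz, \emph{Gaussian mixtures: entropy and geometric inequalities}, Ann. Probab. \textbf{46} (2018), 2908--2945.

\bibitem{FS}
M.~Faulhuber and S.~Steinerberger, \emph{Optimal Gabor frame bounds for separable lattices and estimates for Jacobi theta functions}, J. Math. Anal. Appl. \textbf{445} (2017), 407--422.

\bibitem{MO}
J.~E.~Mazo and A.~M.~Odlyzko, \emph{Lattice points in high-dimensional spheres}, Monatsh. Math. \textbf{110} (1990), 47--61.

\bibitem{RS1}
O.~Regev and N.~Stephens-Davidowitz, \emph{An inequality for Gaussians on lattices}, SIAM J. Discrete Math. \textbf{31} (2017), 749--757.

\bibitem{RS2}
O.~Regev and N.~Stephens-Davidowitz, \emph{A reverse Minkowski theorem}, Ann. of Math. \textbf{199} (2024), 1--49. Theorem numbers refer to arXiv:1611.05979.

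\bibitem{Sie}
C.~L.~Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. \textbf{46} (1945), 340--347.

\end{thebibliography}

\end{document}
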